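\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\bad}{bad}

\begin{document}
\title{Stationary spanning trees and the Furstenberg entropy of simple random walks on $SL_d(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finitely generated discrete Zariski dense subgroup of $SL_d(\R)$, for instance $SL_d(\Z)$, carries simple random walks for which the Furstenberg entropy of ergodic stationary actions takes every value from an arbitrarily small positive number up to the maximum.
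\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a countable group and $\mu$ a generating probability measure on $G$. A probability measure $\nu$ on a $G$-space $X$ is {\em stationary} if $\nu=\sum_g\mu(g)\,g_*\nu$. Its {\em Furstenberg entropy} \cite{Fu63} is
$$h_\mu(X,\nu):=\sum_{g\in G}\mu(g)\int\log\frac{dg_*\nu}{d\nu}\,dg_*\nu .$$
It vanishes exactly when $\nu$ is invariant, and its largest value $h_{max}(\mu)$ is attained by the Poisson boundary. Let $\Ent(G,\mu)\subset[0,h_{max}(\mu)]$ be the set of entropies of ergodic stationary actions. The {\em realization problem}, which goes back to Nevo and Zimmer \cite{NZ00}, is to determine this set.

Bowen \cite{Bo14} proved that for the simple random walk on a free group, $\Ent(G,\mu)$ is the whole interval. He used random walks on random coset spaces that look like trees. His method was extended to other measures and to some virtually free groups in \cite{HT15,HY18,RY21,BZ23}.

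The known results for higher rank lattices are very different. Property (T) makes $0$ an isolated point of $\Ent(G,\mu)$ \cite{Ne03}. Much stronger constraints hold when $\mu$ is a Furstenberg discretization of a random walk on the ambient Lie group. In that case every ergodic stationary action either preserves its measure or factors onto a flag variety \cite{NZ02,BH21}. Brieussel and Zheng \cite{BZ23} computed $\Ent(G,\mu)$ for such measures on lattices of $SL_d(\R)$. For $d=3$ it misses all of $(0,h_{max}(\mu)/2)$, and for $d=4$ it has isolated positive points. These arguments need the harmonic measure on the flag variety to be in the Lebesgue class, so they leave the following unanswered.

\medskip
\noindent{\bf Question}: {\em Which entropies occur for simple random walks on a higher rank lattice?}
\medskip

We show that the answer can be as close to Bowen's as property (T) permits. Call a projective transformation {\em biproximal} if it and its inverse each have a unique, simple eigenvalue of largest modulus.

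\begin{thm}\label{thm:main}
Let $\F$ be a local field, $d\ge2$, and $G<PGL_d(\F)$ a finitely generated, discrete, Zariski dense subgroup containing a biproximal element. There is a constant $C$ such that for every sufficiently large $M$ there is a symmetric generating set $S$, with $2M\le|S|\le2M+C$, whose uniform measure $\mu$ satisfies $h_{max}(\mu)\ge\log M-C$ and
$$\Big[\frac{C\log M}{M},\ h_{max}(\mu)\Big]\subset\Ent(G,\mu).$$
\end{thm}

When $\F=\R$, biproximal elements always exist \cite{GM89}. Pulling $S$ back through a finite kernel does not change $h_{max}$ or the entropy of any of these actions. So the same interval is realized for $SL_d(\Z)$ and for every other lattice in $SL_d(\R)$. If $G$ has property (T), then for our generating sets $\Ent(G,\mu)$ misses an interval $(0,c/M)$; see \S\ref{sec:proofs}. Thus the left endpoint is optimal up to a factor of order $\log M$.

Our second theorem says that long random generators have this property.

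\begin{thm}\label{thm:random}
Let $G<PGL_d(\R)$ be discrete and Zariski dense, with a finite symmetric generating set $S_0\not\ni e$ whose Cayley graph is not bipartite. Let $a_1,\dots,a_M$ be independent, each a product of $L$ independent uniform elements of $S_0$. If $M$ is large enough, then $S=S_0\cup\{a_1^{\pm1},\dots,a_M^{\pm1}\}$ satisfies the conclusion of Theorem \ref{thm:main} with probability tending to $1$ as $L\to\infty$.
\end{thm}

Here is the idea of the proof. An infinite Kazhdan group has no invariant random spanning tree \cite{AS90}. We show that $G$ nevertheless has a {\em stationary} random spanning tree, which with high probability is fixed by almost all the generators. It therefore has small entropy. In \S\ref{sec:trees} we prove, for an arbitrary group, that such a tree produces every larger entropy value. As in \cite{Bo14}, we pass to random covers of a tree with loops. As in Hartman--Yadin \cite{HY18}, the covers come from random intersections of subgroups. We arrange that the entropy is a concave function of the parameter.

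The tree is built in \S\ref{sec:linear}. The main observation is that for generic generators the Cayley graph has at most $C^\ell$ simple cycles of length $\ell$ through a vertex, with $C$ {\em independent of the degree}. We grow a coset space of $G$ one sphere at a time, and attach loops at vertices whose path from the root has little in common with any of these cycles. We then show that the loops satisfy no relations, and that the random walk spends nearly all its time at them.

Attracting points and repelling hyperplanes in general position are used in a related way by Ozawa \cite{Oz25}. Lubotzky--Yao \cite{LY26} and Gelander--Lubotzky--Yao \cite{GLY26} showed that infinite linear groups have generating sets with arbitrarily small Kazhdan constant. For that, one almost invariant set in a coset space is enough, and the walk may leave it forever. Here the walk has to be caught again after every escape.

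Incidentally, the construction shows that the choice of measure matters in the projective factor theorem of \cite{NZ02,BH21} and in the stiffness theorem of Fraczyk and Gelander \cite{FG23}.

\begin{cor}\label{cor:srs}
The walks in Theorem \ref{thm:main} can be chosen to have an ergodic stationary action that does not preserve its measure and has no equivariant map to a Grassmannian of proper nonzero subspaces of $\F^d$. They also have a stationary random subgroup that is almost surely nontrivial, free and of infinite index.
\end{cor}

We do not treat arbitrary generating sets, such as the elementary matrices, and we do not determine $\Ent(G,\mu)$ between $c/M$ and $C\log M/M$.

\section{An entropy formula for Poisson bundles}\label{sec:bundles}

Throughout, $S\not\ni e$ is a finite symmetric generating set of $G$ whose Cayley graph is not bipartite, and $\mu$ is uniform on $S$. We write $|g|$ for word length, $H$ for Shannon entropy and $I$ for mutual information. We use two classical facts: $\|\mu^n-\mu^{n+1}\|_1\to0$ \cite{Fo75}, and $h_{max}(\mu)=\lim H(\mu^n)/n$ \cite{KV83}.

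Let $(X,\nu)$ be an ergodic stationary action. There is a stationary sequence $x=x_0,g_1,x_1,g_2,\dots$ in which $x_n$ has law $\nu$, $x_{n-1}=g_nx_n$, and $g_1,\dots,g_n$ are i.i.d.\ with law $\mu$ and independent of $(x_n,g_{n+1},g_{n+2},\dots)$. It is ergodic, being the time reversal of an ergodic Markov chain. Put $Z_n=g_1\cdots g_n$. The law of $x$ given $Z_n=g$ is $g_*\nu$, so
\begin{equation}\label{eq:info}
I(Z_n;x)=h_{\mu^n}(X,\nu)=n\,h_\mu(X,\nu).
\end{equation}

Let $\P$ be the law of $(x,(Z_n)_{n\ge0})$ on $X\times G^\N$. The group acts diagonally on this space and commutes with the shift $\sigma(x,(z_n))=(x,(z_{n+1}))$. Moreover $\sigma_*\P=\mu*\P$.

Suppose that $x\mapsto K_x$ is a measurable family of subgroups such that $K_{gx}=gK_xg^{-1}$ and $K_x$ fixes $x$. Let $\cI_K$ be the sigma-algebra of $\sigma$-invariant events depending only on $(x,(K_xz_n)_n)$. It is $G$-invariant and $\P$ is stationary on it. By \cite{Ma62} it defines a stationary action, the {\em Poisson bundle} of $K$. Such bundles and their entropy formulae are due to Bowen \cite{Bo14} for invariant $\nu$, and to Brieussel--Zheng \cite{BZ23} for stationary $\nu$. We prove the version we need.

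\begin{thm}\label{thm:formula}
The Poisson bundle of $K$ is ergodic, and its entropy is
$$I(g_1;\cI_K)=h_\mu(X,\nu)+\inf_n\frac1nH(K_xZ_n\mid x).$$
\end{thm}

\begin{proof}
A $G$-invariant event in $\cI_K$ is invariant under the time shift of the sequence $x_0,g_1,x_1,\dots$. This gives ergodicity.

Let $\cT_n$ be generated by $x$ and the cosets $K_xz_j$ with $j\ge n$, and let $\cT=\bigcap_n\cT_n$. Given $g_1,\dots,g_k$, the law of $\sigma^n(x,(Z_j))$ is $(Z_k)_*(\mu^{n-k}*\P)$. Since $\|\mu^n-\mu^{n+1}\|_1\to0$, any $U\in\cT$ has the same conditional probability as $\sigma^{-1}U$. Applying this to the intersections of $U$ with events depending on $x$, and letting $k\to\infty$, gives $U=\sigma^{-1}U$ almost surely. So $U$ agrees with $\limsup\sigma^{-n}U$, and $\cT=\cI_K$ modulo null sets.

Put $H_n=H(K_xZ_n\mid x)$. The pair $(x,K_xZ_n)$ determines $x_n$, and together with $g_{n+1},g_{n+2},\dots$ it determines all later cosets. Hence
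$$I(g_1;\cT_n)=I(g_1;x,K_xZ_n)=h_\mu(X,\nu)+H_n-H(K_xZ_n\mid x,g_1).$$
The last term is $H_{n-1}$, because $K_xZ_n=g_1K_{x_1}g_2\cdots g_n$. So $H_n-H_{n-1}$ decreases to $I(g_1;\cT)-h_\mu(X,\nu)$, and this limit equals $\inf H_n/n$.
\end{proof}

\section{Intervals of entropy from stationary trees}\label{sec:trees}

Let $\Omega$ be the compact $G$-space of {\em markings} of the Cayley graph. A marking $\omega$ selects some edges and gives each selected oriented edge a value in $\{-1,0,1\}$, which changes sign with the orientation. We call these edges {\em down}, {\em level} and {\em up}. A marking is a {\em treeing} if
\begin{enumerate}
\item[(a)] the selected edges form a spanning tree;
\item[(b)] at most one down edge leaves each vertex;
\item[(c)] whenever $(g,gs)$ is level, $s^2\ne e$ and $gsg^{-1}$ fixes $\omega$.
\end{enumerate}
For a treeing, let $d_\omega$ be the tree metric, $\hgt_\omega(g)$ the sum of the values along the tree geodesic from $e$ to $g$, and $\ell(\omega)$ the number of level edges at $e$.

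\begin{thm}\label{thm:tree}
Let $\nu$ be an ergodic stationary measure on treeings such that
$$\sum_{s\in S}\int d_\omega(e,s)\,d\nu<\infty\qquad\text{and}\qquad\beta:=\sum_{s\in S}\mu(s)\int\hgt_\omega(s)\,d\nu>0 .$$
Then $[h_0,h_{max}(\mu)]\subset\Ent(G,\mu)$, where $h_0:=\log|S|-|S|^{-1}\int\ell\log\ell\,d\nu$.
\end{thm}

Let $N_\omega$ be generated by the elements $gsg^{-1}$ in (c). It preserves $\hgt_\omega$ and acts freely and without inversions on the tree. So it is the fundamental group of the quotient graph $Y_\omega$. The level edges project to loops, and these normally generate the fundamental group. Therefore $Y_\omega$ is a tree with loops attached, and $N_\omega$ is the free group on these loops.

For a vertex $y$ of $Y_\omega$ and $r\in\N$, let $N_{y,r}$ be the kernel of the projection from $N_\omega$ onto the free group on the loops within distance $r$ of $y$. Given $\omega$, let $\theta_{y,r}$ be independent exponential random variables of rate $|S|^{-2r}$. View $\theta$ as an $N_\omega$-invariant function on $G\times\N$, and let $X$ be the probability space of pairs $x=(\omega,\theta)$. The conditional law of $\theta$ is equivariant in $\omega$. So $X$ is stationary, and $\theta$ is independent of $(Z_n)$ given $\omega$. Also $N_\omega$ fixes $x$.

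\begin{lem}\label{lem:ergodic}
The action on $X$ is ergodic.
\end{lem}

\begin{proof}
Let $W_n$ be a $\mu$-random walk independent of $x$. By the ergodic theorem $\hgt_\omega(W_n)/n\to\beta$, so the image of $W_n$ leaves every finite subset of $Y_\omega$. Suppose that $f,f'$ are bounded functions of $\omega$ and of finitely many values of $\theta$, and that $\E[f\mid\omega]=0$. Independence of the $\theta_{y,r}$ gives $\E[f(W_n^{-1}x)f'(x)]\to0$. By density this holds for all $f,f'\in L^2$ with $\E[f\mid\omega]=0$. So invariant functions depend only on $\omega$, and are constant.
\end{proof}

For $t\ge0$ put
$$K^t_x:=N_\omega\cap\bigcap\{N_{y,r}:\theta_{y,r}\le t\}.$$
Let $\varphi(t)$ be the entropy of the Poisson bundle of $K^t$. Then $\varphi(t)\in\Ent(G,\mu)$ by Theorem \ref{thm:formula}.

\begin{lem}\label{lem:continuous}
The function $\varphi$ is continuous on $[0,\infty)$.
\end{lem}

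\begin{proof}
Fix $n$ and $\omega$. An element of $N_\omega$ involves finitely many loops, and a ball of radius $r$ has at most $(|S|+1)^r$ vertices. So the pairs $(y,r)$ for which $N_{y,r}$ omits this element have finite total rate.

Each $N_{y,r}$ partitions the finite set $S^n$ into cosets. Discard the pairs giving the same partition as $N_\omega$, and group the others according to their partition. We obtain finitely many classes $i$, each with a finite total rate $\lambda_i$. For a set $J$ of classes, let $f(J)$ be the entropy, under the law of $Z_n$ given $\omega$, of the join of their partitions with that of $N_\omega$. Then $f$ is increasing, and $f(J\cup\{i\})-f(J)$ is decreasing in $J$. If $J_t$ is the set of classes containing a pair with $\theta_{y,r}\le t$, then
$$\frac d{dt}\E f(J_t)=\sum_i\lambda_i\,\E\big[f(J_t\cup\{i\})-f(J_t)\big]$$
is nonnegative and nonincreasing.

Integrating over $\omega$, we see that $t\mapsto H(K_x^tZ_n\mid x)$ is continuous, nondecreasing and concave. By Theorem \ref{thm:formula}, $\varphi$ is upper semicontinuous, nondecreasing and concave. Concavity gives continuity on $(0,\infty)$, and the other two properties give it at $0$.
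\end{proof}

\begin{lem}\label{lem:bottom}
$\varphi(0)\le h_0$.
\end{lem}

\begin{proof}
Taking $n=1$ in Theorem \ref{thm:formula} gives $\varphi(0)\le\log|S|-H(g_1\mid x,N_\omega g_1)$. On the event that $(e,s)$ is level, $s$ fixes $x$, and so $\P(g_1=s\mid x)=1/|S|$. On this event $N_\omega s=N_\omega$. Thus, given $x$, the edge $(e,g_1)$ is level with probability $\ell/|S|$, and then $g_1$ is uniform on $\ell$ elements of a single coset.
\end{proof}

The next proof is a form of Kaimanovich's ray approximation \cite{Ka00}.

\begin{lem}\label{lem:top}
$\varphi(t)\to h_{max}(\mu)$ as $t\to\infty$.
\end{lem}

\begin{proof}
The sigma-algebras $\cI_{K^t}$ increase to a $G$-invariant sigma-algebra $\cI$ on which $\P$ is stationary. By (\ref{eq:info}) and martingale convergence,
$$n\lim_{t\to\infty}\varphi(t)=I(Z_n;\cI)=H(\mu^n)-H(Z_n\mid\cI).$$
So it suffices to show that $H(Z_n\mid\cI)=o(n)$.

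Write $\omega=g_1\omega_1$. Then $d_\omega(e,g_1)=d_{\omega_1}(e,g_1^{-1})$ is integrable, and $\hgt_\omega(g_1)=-\hgt_{\omega_1}(g_1^{-1})$ has mean $-\beta$. By the ergodic theorems of Birkhoff and Kingman, there is a constant $v\ge\beta$ such that almost surely
$$d_\omega(Z_n,Z_{n+1})=o(n),\qquad\hgt_\omega(Z_n)/n\to-\beta,\qquad d_\omega(e,Z_n)/n\to v .$$
Hence the tree geodesics $[e,Z_n]$ and $[e,Z_{n+1}]$ share their first $vn-o(n)$ edges. They converge to a ray $\rho$ with $d_\omega(Z_n,\rho(\lfloor vn\rfloor))=o(n)$, and the height tends to $-\infty$ along $\rho$.

We claim that $\rho$ is $\cI$-measurable. Its projection to $Y_\omega$ traverses a finite or infinite sequence of loops. This is a reduced word $\lambda$ in which each loop occurs finitely often. The word $\lambda$ determines $\rho$: between loops the projection follows tree geodesics, and after a last loop it can only go down.

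Let $y$ be the base vertex. Let $\lambda^r$ be the reduction of the word obtained from $\lambda$ by keeping only the loops within distance $r$ of $y$. The coset $N_{y,r}Z_n$ determines the analogous reduced word for $[e,Z_n]$. For large $n$ this word is $\lambda^r$, since the part of $[e,Z_n]$ outside $\rho$ has height $-\beta n+o(n)$. As $\theta_{y,r}<\infty$, the word $\lambda^r$ is $\cI$-measurable.

Now take a prefix of $\lambda$ which ends at the last occurrence of some loop, in either direction. No later letter can cancel its last letter, so $\lambda^r$ begins with this prefix for all large $r$. Thus $\lambda^r\to\lambda$, which proves the claim.

So for each $\epsilon>0$, with probability tending to $1$, $Z_n$ is within word distance $\epsilon n$ of an $\cI$-measurable point. Hence $H(Z_n\mid\cI)\le\epsilon n\log(|S|+1)+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
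By Lemmas \ref{lem:continuous}--\ref{lem:top}, $\varphi$ takes every value in $[h_0,h_{max}(\mu))$. The Poisson boundary gives the right endpoint.
\end{proof}

\section{Results for discrete linear groups}\label{sec:linear}

Let $G$ be as in Theorem \ref{thm:main}. Fix a finite symmetric generating set $S_0\not\ni e$ whose Cayley graph is not bipartite. Give $\F^d$ the Euclidean norm if $\F$ is archimedean and the maximum norm otherwise. For $g\in G$, let $\hat g$ denote a matrix of operator norm $1$ representing $g$.

\subsection{Generators in general position}

Let $S_1=\{a_1^{\pm1},\dots,a_M^{\pm1}\}$, for now a set of symbols. The {\em index} of $a_i^{\pm1}$ is $i$. Let $\cF$ be the irreducible variety of flags consisting of a line inside a hyperplane of $\F^d$. We describe a point $(\xi_a)_{a\in S_1}$ of $\cF^{2M}$ by unit vectors $v_a$ and unit functionals $f_a$, with $\xi_a=(\F v_a,\ker f_{a^{-1}})$. It is {\em in general position} if
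\begin{enumerate}
\item[(G1)] $f_a(v_b)\ne0$ whenever $b\ne a^{-1}$;
\item[(G2)] for any $d^2$ pairs $(a,b)\in S_1^2$, no two of which share an index, a matrix $P$ with $f_a(Pv_b)=0$ for all these pairs is scalar.
\end{enumerate}

\begin{lem}\label{lem:open}
General position holds on a nonempty Zariski open subset of $\cF^{2M}$.
\end{lem}

\begin{proof}
It suffices to consider one instance of (G2). Different pairs involve different flags. If $b\ne a^{-1}$, only $P=0$ satisfies $f_a(Pv_b)=0$ for every choice of flags. If $b=a^{-1}$, such a $P$ preserves every line, so it is scalar.

Choose the flags one pair at a time, cutting down the space of solutions whenever possible. If all pairs have $b=a^{-1}$, the system reaches its largest possible rank $d^2-1$. Otherwise, begin with a pair that excludes the identity matrix, and the system reaches rank $d^2$. Maximal rank is an open condition.
\end{proof}

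A {\em Schottky sequence of exponent $\delta\in(0,1]$} is a sequence of $M$-tuples $(a_1,\dots,a_M)$ in $G$, indexed by $L$, together with numbers $T=T(L)\to\infty$, such that for all $a\in S_1$ and all large $L$,
\begin{equation}\label{eq:schottky}
\|\wedge^2\hat a\|\le e^{-\delta T},\qquad\|\hat a^{-1}\|\le e^T .
\end{equation}
We also require that suitable lifts $\hat a$ converge to the rank one maps $v_a\otimes f_a$ of a configuration in general position.

\begin{lem}\label{lem:exist}
There is $\delta>0$ such that Schottky sequences of exponent $\delta$ exist for every $M$.
\end{lem}

\begin{proof}
Let $g\in G$ be biproximal. Normalized powers of $g$ and $g^{-1}$ converge to rank one maps, which define two transverse flags in $\cF$. The group $PGL_d$ is transitive on transverse pairs. By Zariski density and Lemma \ref{lem:open}, there are $c_1,\dots,c_M\in G$ for which the limits of $a_i=c_ig^Lc_i^{-1}$ and their inverses are in general position. The spectral radius formula gives (\ref{eq:schottky}), with $T/L$ and $\delta$ depending only on $g$.
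\end{proof}

Fix a Schottky sequence and put $S=S_0\cup S_1$. Define
$$\eta=\delta/18,\qquad\gamma=\eta/50,\qquad A=\lceil6/\delta\rceil,\qquad A'=2A+5 .$$
Note that $10\gamma A<1$. The constants $C,C_1,C_2,\dots$ depend only on $d$, $|S_0|$ and $\delta$. We take $M$ large in terms of these, and then $L$ large. For the rest of this section $o(1)$ refers to $L\to\infty$, uniformly in all words. For large $L$ the $2M$ elements of $S_1$ are distinct and lie outside $S_0$, and $\|\hat s^{-1}\|\le e^T$ for all $s\in S$.

The next lemma is the only place where discreteness is used.

\begin{lem}\label{lem:exceptional}
There are $\kappa\in(0,1)$ and symmetric sets $E(g)=E(g^{-1})\subset S_1$ for $g\ne e$, all independent of $L$, such that $|E(g)|\le8d^2$ and
$$|f_a(\hat gv_b)|\ge\kappa\quad\text{for }a,b\notin E(g),\qquad|f_a(v_b)|\ge\kappa\quad\text{for }b\ne a^{-1}.$$
\end{lem}

\begin{proof}
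Since $G$ is discrete, the norm one lifts of its nontrivial elements have a compact closure containing no scalar. By (G2) there is $\kappa>0$ such that no $g\ne e$ satisfies $|f_a(\hat gv_b)|<\kappa$ for $d^2$ pairs with disjoint indices. Take a maximal family of such pairs for $g$, and one for $g^{-1}$. Let $E(g)$ consist of all letters whose index occurs in them. Finally, decrease $\kappa$ using (G1).
\end{proof}

\subsection{There are few relations}

For a word $w=s_1\cdots s_n$ over $S$, let $|w|=n$, let $\bar w\in G$ be its value, and put $\hat w=\hat s_1\cdots\hat s_n$. This matrix need not have norm $1$. The {\em defect} of $w$ is
$$\Delta(w):=-\frac1T\log\|\hat w\|+\#\{i:s_i\in S_0\}.$$
It satisfies $\Delta(uw)\ge\Delta(u)+\Delta(w)\ge0$, and adding a letter at either end increases it by at most $2$. Every invertible matrix $P$ has $\|P\|^2/\|\wedge^2P\|\le\|P\|\|P^{-1}\|$. So (\ref{eq:schottky}) gives
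\begin{equation}\label{eq:gap}
\delta|w|-2\Delta(w)\ \le\ \frac1T\log\frac{\|\hat w\|^2}{\|\wedge^2\hat w\|}\ \le\ |\bar w| .
\end{equation}

Let $\cJ$ be the smallest set of nonempty words that contains the letters of $S_0$, is closed under concatenation, and contains $au$ and $ua$ whenever $u\in\cJ$, $\bar u\ne e$ and $a\in E(\bar u)$. Consider the words of length at most $\ell$ that can be built from the empty word by repeatedly inserting words of $\cJ$ at arbitrary positions. Let $\cP_\ell$ be the set of all their subsequences, not necessarily consecutive. Both $\cJ$ and $\cP_\ell$ are closed under inversion.

\begin{lem}\label{lem:count}
$|\cP_\ell|\le C_1^\ell$.
\end{lem}

\begin{proof}
A word of length $\ell$ in $\cJ$ is produced by at most $2\ell$ instructions in postfix notation. Each instruction writes a letter of $S_0$, or concatenates two words, or attaches the $i$-th element of $E(\bar u)$ to one side of the current word $u$. So there are at most $(|S_0|+16d^2+2)^{2\ell}$ such words. A word of length $\ell$ built by insertions is specified by a noncrossing partition, of which there are at most $4^\ell$, and a word of $\cJ$ for each block. It has at most $2^\ell$ subsequences.
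\end{proof}

Call a word {\em simple} if it is reduced and no proper nonempty subword has value $e$. Subwords are always consecutive.

\begin{lem}\label{lem:parse}
Every simple word can be written as $w=u_0b_1u_1\cdots b_ku_k$, with $b_i\in S_1$ and each $u_i$ empty or in $\cJ$, so that
$$\|\hat w\|\ge(\kappa/2)^{k+1}\prod_i\|\hat u_i\| .$$
A nonempty simple word with value $e$ belongs to $\cJ$.
\end{lem}

\begin{proof}
Choose a decomposition of this form with $k$ minimal. We may assume $k\ge1$. If $u_i$ is nonempty, then $\bar u_i\ne e$, and by minimality the adjacent letters are not in $E(\bar u_i)$. Let $U_i$ be $\hat u_i$ rescaled to have norm $1$. By Lemma \ref{lem:exceptional} we can choose auxiliary letters $b_0,b_{k+1}$ so that $|f_{b_i}(U_iv_{b_{i+1}})|\ge\kappa$ for all $0\le i\le k$.

For large $L$ we have $\|\hat a-v_a\otimes f_a\|\le\kappa^2/8$. If $\|y-v_{b_{i+1}}\|\le\kappa/2$, then $c=f_{b_i}(U_iy)$ satisfies $|c|\ge\kappa/2$, and $\|c^{-1}\hat b_iU_iy-v_{b_i}\|\le\kappa/2$. Starting from $v_{b_{k+1}}$ and working from right to left, we get
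$$\|U_0\hat b_1U_1\cdots\hat b_kU_k\|\ge(\kappa/2)^{k+1}.$$
This is the inequality. The second exterior power of this product has norm at most $e^{-\delta Tk}<(\kappa/2)^{2k+2}$. So the product is not scalar, and $\bar w=e$ forces $k=0$.
\end{proof}

\begin{cor}\label{cor:pairing}
In a closed path of length $\ell$ in the Cayley graph, some of the steps can be paired, without crossings, so that paired steps traverse the same edge in opposite directions and the unpaired steps spell a word of $\cP_\ell$.
\end{cor}

\begin{proof}
Repeatedly delete a shortest nonempty subword with value $e$. If it has the form $ss^{-1}$, pair its letters. Otherwise it is simple, and so lies in $\cJ$.
\end{proof}

We also need a version of the avalanche principle of Goldstein and Schlag \cite{GS01}. Any three matrices satisfy
\begin{equation}\label{eq:plucker}
\|PQ\|\,\|QR\|\le\|PQR\|\,\|Q\|+\|P\|\,\|\wedge^2Q\|\,\|R\| .
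\end{equation}
Indeed, choose unit functionals $f,f'$ and unit vectors $y,y'$ with $|f(PQy')|=\|PQ\|$ and $|f'(QRy)|=\|QR\|$, and expand $(fP\wedge f')(\wedge^2Q)(Ry\wedge y')$.

\begin{lem}\label{lem:truncate}
Let $j\ge1$ and $|u|\le2j$. Suppose that every prefix $w'$ of $w$ with $|w'|\ge j$ has $\Delta(w')\le3\eta|w'|$. If $q$ is the prefix of $w$ of length $\min(Aj,|w|)$, then
$$\frac{\|\hat u\hat w\|}{\|\hat w\|}\ge\frac12\,\frac{\|\hat u\hat q\|}{\|\hat q\|}.$$
The same holds with left and right exchanged.
\end{lem}

\begin{proof}
Let $q_i$ be the prefix of length $\min(2^iAj,|w|)$, and put $r_i=\|\hat u\hat q_i\|/\|\hat q_i\|$. If $q_i\ne w$, then (\ref{eq:plucker}) gives
$$r_i-r_{i+1}\le\frac{\|\wedge^2\hat q_i\|}{\|\hat q_i\|\,\|\hat q_{i+1}\|}\le e^{-T(\delta-9\eta)|q_i|}\le e^{-3\cdot2^ijT}.$$
These bounds sum to at most $\frac12e^{-2jT}\le\frac12r_0$.
\end{proof}

\subsection{A coset space with traps}

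Consider a rooted tree whose oriented edges are labelled by $S$, with inverse labels on opposite orientations. The {\em height} $\hgt(z)$ of a vertex is its distance from the root. The {\em $j$-tail} of $z$ is the word spelled by the last $\min(j,\hgt(z))$ edges of the path from the root to $z$. Let $\bad(z)$ be the largest $j\ge1$ such that
\begin{center}
the $j$-tail of $z$ has a subsequence in $\cP_{A'j}$ of length greater than $10\gamma j$,
\end{center}
and let $\bad(z)=0$ if there is no such $j$. This number is finite. If it is zero, then the $A$-tail of $z$ contains no letter of $S_0$.

A {\em tree with traps} is such a tree with loops, labelled by $S_1$, attached at some vertices $z$ having $\bad(z)=0$. These vertices are the {\em traps}. We require the edges leaving any vertex to have distinct labels, and we identify paths with the words they spell.

In a reduced path, an upward step cannot be followed by a downward one. Call a simple path {\em admissible} if each of its maximal descents begins at a trap and each of its maximal ascents ends at a trap. This is automatic except for a descent at the very beginning or an ascent at the very end.

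\begin{lem}\label{lem:efficient}
Every admissible path $w$ in a tree with traps satisfies $\Delta(w)\le\eta|w|$.
\end{lem}

\begin{proof}
We use induction on $|w|$. First, suppose that $w'$ is a shorter admissible path which never rises more than $j$ above its starting point. A prefix of $w'$ of length $i$ extends to an admissible prefix of length at most $2i+j$, by finishing the current ascent. So $w'$ satisfies the hypothesis of Lemma \ref{lem:truncate}.

Let $n$ be the greatest height reached by $w$.

\smallskip
\noindent{\bf Case 1:} $w=w_1aw_2$, where $a$ is a loop at height $n$. Both $w_1$ and $w_2$ are admissible. Each of the first $A$ steps of $w_2$ is a loop or lies in the $A$-tail of a trap, so its letter is in $S_1$. Every word of $\cJ$ contains a letter of $S_0$. So Lemma \ref{lem:parse} and Lemma \ref{lem:truncate} with $j=1$ give
$$\|\hat a\hat w_2\|\ge\kappa_1\|\hat w_2\|,\qquad\kappa_1:=\tfrac12(\kappa/2)^{A+2}.$$
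Symmetrically, $\|\hat w_1\hat a\|\ge\kappa_1\|\hat w_1\|$. By (\ref{eq:plucker}), $\|\hat w\|\ge(\kappa_1^2-e^{-\delta T})\|\hat w_1\|\|\hat w_2\|$. Hence
$$\Delta(w)\le\Delta(w_1)+\Delta(w_2)+o(1)\le\eta|w| .$$

\noindent{\bf Case 2:} $w$ uses no loop at height $n$. Then this height is attained only at endpoints. By left-right symmetry, assume that it is attained at the start. Write $w=uw'$, where $u$ is the longest prefix without loops. Then $w'$ is admissible, and $u$ consists of $j\ge1$ steps down from a trap, possibly followed by at most $j$ steps up to a trap. With $q$ as in Lemma \ref{lem:truncate},
$$\Delta(w)-\Delta(w')\le\Delta(uq)-\Delta(q)+o(1).$$

Apply Lemma \ref{lem:parse} to $uq$, obtaining blocks $u_i$. Their concatenation lies in $\cP_{A'j}$. Since traps have $\bad=0$, the blocks contain at most $10\gamma j$ letters of the descent and at most $10\gamma j$ letters of the ascent. Removing these letters lowers $\sum_i\Delta(u_i)$ by at most $40\gamma j$, and leaves disjoint subwords of $q$. Therefore
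$$\Delta(uq)\le\sum_i\Delta(u_i)+o(1)j\le\Delta(q)+40\gamma j+o(1)j .$$
So $\Delta(w)\le\Delta(w')+50\gamma j\le\eta|w|$.
\end{proof}

\begin{cor}\label{cor:length}
Let $w$ be a simple path in a tree with traps. If $|\bar w|\le j$, and both endpoints are at most $j$ above the lowest point of $w$, then $|w|\le(A+2)j$.
\end{cor}

\begin{proof}
Removing the initial descent and the final ascent leaves an admissible path $w'$ with $|\bar w'|\le3j$. By (\ref{eq:gap}), $\delta|w'|/2\le3j$.
\end{proof}

Let $p>0$ be a small constant, depending only on $\gamma$, to be fixed in Lemma \ref{lem:exits}. Choose a symmetric set $S_2\subset S_1$ with
$$p|S|\le|S_2|,\qquad|S_0|+|S_2|\le2p|S| .$$
We define finite trees with traps $Y_0\subset Y_1\subset\cdots$, starting from a single root. Let $N_r<G$ be the set of values of closed paths at the root of $Y_r$. Each vertex of $Y_r$ determines a coset in $N_r\backslash G$. We obtain $Y_{r+1}$ in two steps.
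\begin{enumerate}
\item For each coset that is adjacent to one of these in the Schreier graph, but is not one of them, add a new vertex and one edge witnessing the adjacency. All neighbors of lower vertices are already present, so the new vertex has height $r+1$.
\item If a new vertex $z$ has $\bad(z)=0$ and its last letter $a$ lies in $S_2$, make it a trap by attaching loops for all the letters of $S_1\setminus\{a^{\pm1}\}$.
\end{enumerate}
Put $Y=\bigcup_rY_r$ and $N=\bigcup_rN_r$.

\begin{lem}\label{lem:embed}
No nonempty reduced path in $Y$ has value $e$.
\end{lem}

\begin{proof}
Assume this for $Y_r$. Then distinct vertices of $Y_r$ determine distinct cosets of $N_r$. This remains true after step 1, so a path with value $e$ is closed. Step 1 only adds leaves, so it preserves the assertion.

If the assertion fails after step 2, let $w$ be a shortest counterexample. It is simple and visits a new trap $z$, which has maximal height. Suppose that the lowest point of $w$ is $j$ below $z$. Corollary \ref{cor:length} gives $|w|\le(A+2)j$, and in particular $j\ge1$. By Lemma \ref{lem:parse}, $w\in\cJ$. But the $j$-tail of $z$ or its inverse is a subsequence of $w$. This contradicts $\bad(z)=0$.
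\end{proof}

It follows that $Y$ is a spanning subgraph of the Schreier graph of $N\backslash G$, and that its preimage in the Cayley graph is a spanning tree. For each vertex $z$ and each $g\in G$ there is a unique reduced path in $Y$ which starts at $z$ and has value $g$. By construction, every edge of the Schreier graph changes the height by at most $1$.

\begin{lem}\label{lem:stretch}
If a reduced path $w$ in $Y$ starts or ends at $z$, and $|\bar w|\le m$, then
$$|w|\le(A+2)\big(m+\max(2m,\bad(z))\big).$$
\end{lem}

\begin{proof}
Suppose that the lowest point of $w$ is $j$ below $z$. Corollary \ref{cor:length} gives $|w|\le(A+2)(m+j)$. So it suffices to show that $j>2m$ implies $j\le\bad(z)$.

Close up $w$ with a word of length at most $m$, and apply Corollary \ref{cor:pairing}. The closed path has length at most $A'j$. By Lemma \ref{lem:embed}, no two steps of $w$ are paired with each other, so at most $m$ of them are paired. The $j$-tail of $z$ or its inverse is a subsequence of $w$. So at least $j-m>10\gamma j$ of its letters spell a word of $\cP_{A'j}$.
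\end{proof}

\subsection{The walk finds the traps}

The {\em jump chain} $y_0,y_1,\dots$ is the random walk on $N\backslash G$, started at the root, with its steps along the loops of $Y$ omitted. From a vertex that is not a trap, its next letter is uniform in $S$. From a trap with last letter $a$, its next letter is uniform in $S_0\cup\{a^{\pm1}\}$; we call such a step an {\em exit}.

Fix $t\ge1$. The {\em $m$-window} consists of the last $\min(m,t)$ steps leading to $y_t$. Let $\cX_m$ be the event that it contains more than $\gamma m$ exits. All estimates below are uniform in $t$.

\begin{lem}\label{lem:exits}
If $p$ is small enough, then $\P(\cX_m)\le2(4/5)^{\gamma m/2}$ and $\sum_m\P(\cX_m)\le1/2$.
\end{lem}

\begin{proof}
No $s\in S_0$ leads from a trap to a trap. Otherwise the corresponding path in $Y$ would be admissible, and (\ref{eq:gap}) would give $\|\wedge^2\hat s\|\le e^{-\delta T/2}$, which is false for large $L$. So an exit lands in a trap with probability at most $2/3$. A trap can be entered only by a letter of $S_0\cup S_2$, so any other step lands in a trap with probability at most $2p$.

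By induction, $y_i$ is a trap with probability at most $6p$. Hence $\P(\cX_m)\le6p/\gamma$. Let $\epsilon_i$ be the indicator that $y_i$ is a trap. The same two bounds give
$$\E\big[(5/4)^{\epsilon_{i+1}}\,2^{\epsilon_{i+1}}\mid y_0,\dots,y_i\big]\le(1+3p)\,2^{\epsilon_i}.$$
Iterating and using Markov's inequality, $\P(\cX_m)\le2(1+3p)^m(4/5)^{\gamma m}$. Both assertions follow for small $p$.
\end{proof}

Let $u$ be the word spelled by the $m$-window. Let $w$ be the reduced path in $Y$ with the same endpoints and the same value. Apply Corollary \ref{cor:pairing} to $uw^{-1}$. No two steps of $w$ are paired with each other. A step of $u$ paired with a step of $w$ traverses the same edge of $Y$ in the same direction, and this edge is not a loop. The pairing between $u$ and $w$ preserves order.

Next, {\em match} each upward step of $w$ with the next traversal of the same edge of $Y$ by $w$, if there is one. This matching has no crossings. The unmatched upward steps traverse distinct edges of the path from the root to $y_t$, in order. Call a step of the window {\em faithful} if it is paired with an unmatched upward step. Since every step changes the height by at most $1$, the faithful steps traverse edges of the $m$-tail of $y_t$.

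\begin{lem}\label{lem:track}
There is an event $\cB_m$ with $\P(\cB_m)\le(C_2|S|^{-4\gamma})^m$ such that the following holds outside $\cB_m\cup\cX_m$. If $\bad(y_t)\le m$, then $\bad(y_t)<m$ and at most $10\gamma m$ steps of the $m$-window are unfaithful.
\end{lem}

\begin{proof}
Let $\cB_m$ be the event that $\bad(y_t)\le m$, that $\cX_m$ fails, and that some set $Q$ of faithful steps, possibly empty, spells a word of $\cP_{A'm}$ and satisfies
$$|Q|+\#\{\text{unfaithful steps}\}>10\gamma m .$$
The $m$-tail is no longer than the window. So the number of its edges not traversed by faithful steps is at most the number of unfaithful steps. Hence the stated conclusion holds outside $\cB_m\cup\cX_m$.

It remains to bound $\P(\cB_m)$. Each unfaithful step is of one of six types:
\begin{enumerate}
\item unpaired;
\item paired with an earlier step of $u$;
\item paired with a downward step of $w$;
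\item paired with an upward step of $w$ whose match is unpaired;
\item paired with a later step of $u$;
\item paired with an upward step of $w$ whose match is paired.
\end{enumerate}
There are as many steps of type 5 as of type 2, and at most as many of type 6 as of type 3. So on $\cB_m$, more than $5\gamma m$ steps lie in $Q$ or have types 1--4. More than $4\gamma m$ of these are not exits.

Record the following data: the length of $w$, the pairing, the matching, the word spelled by the unpaired steps of $uw^{-1}$, the set $Q$ and its word, the types of the steps, and the set of exits. On $\cB_m$ we have $|w|\le3(A+2)m$ by Lemma \ref{lem:stretch}. There are at most $3^\ell$ noncrossing partial matchings of $\ell$ points. So by Lemma \ref{lem:count} the data take at most $C_2^m$ values.

Fix one value. It specifies the letters of the steps in $Q$ and of types 1 and 4. The letter of a step of type 2 is the inverse of a specified earlier letter. The letter of a step of type 3 leads from the current vertex to its parent. Thus at more than $4\gamma m$ specified times, the chain must be outside the traps and choose a letter determined by its past. This has probability at most $|S|^{-4\gamma m}$.
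\end{proof}

\begin{cor}\label{cor:walk}
If $M$ is large enough, then:
\begin{enumerate}
\item $\sup_t\E[\bad(y_t)]<\infty$;
\item the probability that more than $10\gamma m$ steps of the $m$-window fail to go up an edge of $Y$ decays exponentially in $m$, uniformly in $t$;
\item for every $t\ge1$, $y_t$ is a trap with probability at least $p/4$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $M$ so large that $\sum_m(C_2|S|^{-4\gamma})^m\le p/4$. Outside $\bigcup_{j\ge m}(\cB_j\cup\cX_j)$, we have $\bad(y_t)<m$ and at most $10\gamma m$ steps of the $m$-window are unfaithful. This gives the first two statements.

For $m=1$ it says that $\bad(y_t)=0$ and that the last step is faithful. Then $y_t$ is a trap provided that the last letter is in $S_2$. The events $\cX_j$ depend only on $y_0,\dots,y_{t-1}$, and if $\cX_1$ fails then $y_{t-1}$ is not a trap. So with probability at least $p/2$, they all fail and the last letter is in $S_2$. Subtracting $\sum_j\P(\cB_j)$ gives the third statement.
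\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

We now pass to a limit of averages along the walk, as is done for subgroups in \cite{FG23}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:exist}, it suffices to prove the conclusion for any Schottky sequence with $M$ large and all large $L$.

Lift $Y$ to the Cayley graph, and mark each lifted edge by its change in height. This gives a treeing $\tau$. Let $\Omega_0$ be the closure of its orbit. Every $\omega\in\Omega_0$ is a forest satisfying (b) and (c), and $\ell(\omega)\in\{0,2M-2\}$.

Consider the Markov chain on $\Omega_0$ that moves from $\omega$ to $s^{-1}\omega$, where $s$ is uniform among the letters for which $(e,s)$ is not level. Its transition probabilities are continuous. Started at $\tau$, it shows $\tau$ as seen from the jump chain. Let $\nu'$ be a weak* limit point of the Ces\`aro averages of its laws. Then $\nu'$ is invariant for this chain.

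By Corollary \ref{cor:walk}(3), $\nu'(\ell>0)\ge p/4$. The functions $d_\omega(e,s)\in[1,\infty]$ are lower semicontinuous. So they are $\nu'$-integrable, by Lemma \ref{lem:stretch} and Corollary \ref{cor:walk}(1). Whenever $d_\omega(e,s)$ is finite we have $|\hgt_\omega(s)|\le1$, since this holds on the orbit of $\tau$.

Corollary \ref{cor:walk}(2) bounds the integrals of continuous functions, so it also holds for the first $m$ steps of the chain started from $\nu'$. By the Borel--Cantelli lemma, the height along this chain almost surely grows at rate at least $1-20\gamma>0$. Hence the mean height increment is positive for almost every ergodic component of $\nu'$. Replace $\nu'$ by such a component for which the $d_\omega(e,s)$ are integrable and $\nu'(\ell>0)\ge p/4$.

Put $r(\omega)=1-\ell(\omega)/|S|$. Level letters fix $\omega$. So the $\mu$-walk on $\Omega_0$ makes a step of the above chain with probability $r(\omega)$, and otherwise stays where it is. Therefore the probability measure $\nu$ proportional to $r^{-1}\nu'$ is stationary and ergodic. It is quasi-invariant and the $d_\omega(e,s)$ are almost surely finite, so it is concentrated on treeings. Level steps do not change the height, so $\beta>0$. Thus Theorem \ref{thm:tree} applies.

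Where $\ell>0$ we have $r=(|S_0|+2)/|S|$. Hence
$$\int r\,d\nu=\Big(\int r^{-1}\,d\nu'\Big)^{-1}\le\frac{4(|S_0|+2)}{p|S|},$$
and so
$$h_0=\log\frac{|S|}{2M-2}+\log(2M-2)\int r\,d\nu\le\frac{C\log M}{M}.$$

Finally, $a_1,\dots,a_M$ generate a free group freely, by Lemma \ref{lem:parse}. By Kesten's formula, the spectral radius $\varrho$ of $\mu$ is at most $(2\sqrt{2M-1}+|S_0|)/|S|$. Avez's inequality $h_{max}(\mu)\ge-2\log\varrho$ \cite{Av76} gives $h_{max}(\mu)\ge\log M-C$.
\end{proof}

For comparison, here is Nevo's bound \cite{Ne03} for these walks. Suppose that $S_0$ has Kazhdan constant $\epsilon>0$, and that $\nu$ is ergodic and stationary but not invariant. There is then no invariant probability measure absolutely continuous with respect to $\nu$. So the Koopman representation $\pi$ has no nonzero invariant vector. Relative entropy dominates squared Hellinger distance, so
$$h_\mu(X,\nu)\ge\sum_s\mu(s)\|\pi(s)1-1\|^2\ge\epsilon^2/|S| .$$

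\begin{proof}[Proof of Theorem \ref{thm:random}]
We use three standard facts about a finitely supported Zariski dense random walk $W_L$ on $PGL_d(\R)$; see \cite{GM89} and \cite[Chapter 10]{BQ16}. Its Lyapunov exponents are distinct. The flag of left singular vectors of $W_L$ converges almost surely. The law of the limit flag gives no mass to proper subvarieties.

The first fact gives (\ref{eq:schottky}) with probability tending to $1$, with $T/L$ and $\delta$ depending only on $S_0$. By the second, the flag of $a_i$ is close in probability to the flag of its first $\lfloor L/2\rfloor$ factors. Likewise the flag of $a_i^{-1}$ is close to one determined by the remaining factors (compare \cite{Ao11}). So the $2M$ flags converge in law to independent flags. By the third fact and Lemma \ref{lem:open}, their images in $\cF$ are almost surely in general position.

By Skorokhod's theorem, the tuples for different $L$ can be coupled so that they almost surely form a Schottky sequence of exponent $\delta$. The preceding proof then applies almost surely for all large $L$.
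\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:srs}]
Take $(\Omega_0,\nu)$ as above. The measure is not invariant, since invariance and the symmetry of $\mu$ would give $\beta=0$. The stationary random subgroup $N_\omega$ is free. It is almost surely nontrivial by ergodicity, and it has infinite index because it preserves the unbounded function $\hgt_\omega$.

With positive probability, $\omega$ is fixed by $M-1$ of the $a_i$. An equivariant map to a Grassmannian would give these elements a common proper nonzero invariant subspace. If this happened for infinitely many $L$, then in the limit $M-1$ of the maps $v_{a_i}\otimes f_{a_i}$ would preserve such a subspace $W$. Choose $0\ne y\in W$ and a functional $f\ne0$ vanishing on $W$. Then $P=y\otimes f$ satisfies $f_{a_i}(Pv_{a_i})=0$ for all these $i$, contrary to (G2).
\end{proof}

\end{document}
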